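\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\LZ}{\mathcal{LZ}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\rel}{\mathrel{\varrho}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Semilattice sums of algebras]{Semilattice sums of algebras:\\ a short proof and a finite base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mal'tsev product of varieties, semilattice sum, strongly irregular variety, prolongation, finite equational base}
\subjclass[2020]{08B05, 08C15, 08A05}

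\begin{abstract}
Let $\V$ be a strongly irregular variety of plural type, and let $\Sl$ be the variety of semilattices of that type. Bergman, Penza and Romanowska proved that the Mal'tsev product $\V\circ\Sl$ is a variety, defined by the prolongation of any equational base of $\V$. We give a short proof from the definitions. The decomposing congruence is defined by two equations, and its properties are checked by substitution. No free algebras, replica congruences or transitive closures are needed. The proof also shows that, in a finite type, $\V\circ\Sl$ is finitely based if and only if $\V$ is.
\end{abstract}

\maketitle

Let $\V$ and $\W$ be varieties of the same type, with $\W$ idempotent. Their \emph{Mal'tsev product} $\V\circ\W$, introduced in \cite{M67}, is the class of algebras $A$ having a congruence whose quotient lies in $\W$ and whose classes lie in $\V$. When $\W$ is the variety $\Sl$ of semilattices, such an algebra is a \emph{semilattice sum} of $\V$-algebras.

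A Mal'tsev product need not be closed under homomorphic images. Bergman, Penza and Romanowska \cite[Theorem~5.3]{BPR} proved that $\V\circ\Sl$ is a variety whenever $\V$ satisfies an identity $x\cdot y=x$, where $x\cdot y$ is a term containing both variables. They also showed that each base $\Sigma$ of $\V$ gives a base $\Sigma^p$ of the product. The purpose of this note is a simpler proof of both assertions (Theorem~\ref{T:main}).

The original proof decomposes the free algebras of the variety defined by $\Sigma^p$ and then studies their quotients. It first treats the single identity $x\cdot y=x$, using a $3$-permutability property of congruences, and then passes to arbitrary $\V$. The shortest proof known to us is that of Penza and Romanowska \cite[Theorem~3.3]{PR1}, which applies to other idempotent second factors $\W$ as well and is extended in \cite{PR2}. It has four stages. A base for the variety generated by $\V\circ\W$ is found by means of free algebras. The $\W$-replica congruence is described as the transitive closure of the set of pairs $(p(\mathbf d),q(\mathbf d))$, where $p=q$ ranges over the identities of $\W$. This set is shown to be transitive already, by combining the witnessing identities. Finally, its classes are shown to satisfy first the given irregular identities, and then all identities of $\V$.

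We start instead from the relation
\[
a\rel b \iff a\cdot b=a \ \text{ and }\ b\cdot a=b .
\]
The first two stages then disappear. There are also no unknown witnesses to combine, because the defining equations already express $a$ and $b$ as values of terms in $a$ and $b$. Transitivity, for instance, becomes the computation $a=a\cdot(b\cdot c)$, $c=c\cdot(b\cdot a)$.

Several ingredients are due to others. The formula for $\varrho$ is P\l onka's \cite{P67}, and Bergman and Failing \cite{BF15} used it for pseudopartition operations. In both settings $x\cdot y$ is assumed to be associative, which it need not be here. Our transitivity step is a reduced form of the one in \cite{PR1}. The products $a_i\cdot a_1\cdot\ldots\cdot a_n$ in our last step come from the proof of \cite[Proposition~5.2]{BPR}, and similar terms occur in \cite{PR1}. The easy inclusion in Lemma~\ref{L:local} is \cite[Lemma~2.3]{BPR}. None of these results is assumed below.

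Section~\ref{S:back} contains the definitions, and Section~\ref{S:main} the whole proof. In Section~\ref{S:finite} we list the identities that the proof actually uses. This gives a finite base theorem, which appears to be new. We follow the terminology of \cite{BPR}, but write operation symbols on the left.

\section{Background}\label{S:back}

Fix a \emph{plural} type $\Omega$: there are no nullary operation symbols, and some symbol has arity at least two. The set $\Omega$ may be infinite. For $m\geq1$, let $T_m$ be the set of terms in which the variables that occur are exactly $x_1,\dots,x_m$.

\begin{definition}
An identity is \emph{regular} if its two sides contain the same variables. The variety $\Sl$ of \emph{$\Omega$-semilattices} is defined by all the regular identities of type $\Omega$. A variety is \emph{strongly irregular} if it satisfies $t(x,y)=x$ for some $t\in T_2$.
\end{definition}

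When such a term $t$ is given, we write $x\cdot y$ for $t(x,y)$. Products without brackets are bracketed from the left.

If $\theta$ is a congruence of $A$ with $A/\theta\in\Sl$, then every $\theta$-class is a subalgebra, since the identities $\omega(x,\dots,x)=x$, for $\omega\in\Omega$, are regular. The algebra $A$ belongs to $\V\circ\Sl$ if it has such a congruence with all classes in $\V$.

\begin{definition}[{\cite[Definition~2.1]{BPR}}]
The \emph{prolongation} $\Sigma^p$ of a set $\Sigma$ of identities consists of all identities
\[
u(r_1,\dots,r_n)=v(r_1,\dots,r_n),
\]
where $u(y_1,\dots,y_n)=v(y_1,\dots,y_n)$ belongs to $\Sigma$, and $r_1,\dots,r_n\in T_m$ for some $m\geq1$. The variables $y_i$ need not all occur in $u$ or in $v$.
\end{definition}

\section{The Mal'tsev product $\V\circ\Sl$}\label{S:main}

For an algebra $A$ and a tuple $\ba\in A^m$, with $m\geq1$ and repetitions allowed, put
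\[
A[\ba]=\{\,r(\ba)\mid r\in T_m\,\}.
\]
Applying a basic operation to terms of $T_m$ gives a term of $T_m$, so $A[\ba]$ is a subalgebra of $A$.

\begin{lemma}\label{L:local}
Let $\V$ be a variety with equational base $\Sigma$. An algebra $A$ satisfies $\Sigma^p$ if and only if $A[\ba]\in\V$ for every tuple $\ba$. These conditions hold whenever $A\in\V\circ\Sl$.
\end{lemma}

\begin{proof}
By definition, $A$ satisfies $\Sigma^p$ exactly when the identities of $\Sigma$ hold at all arguments $r_1(\ba),\dots,r_n(\ba)$ with $\ba\in A^m$ and $r_i\in T_m$. This says that each $A[\ba]$ satisfies $\Sigma$.

Suppose that $\theta$ witnesses $A\in\V\circ\Sl$. For $r,s\in T_m$ the identity $r=s$ is regular, so $r(\ba)\mathrel{\theta}s(\ba)$. Hence $A[\ba]$ is a subalgebra of one $\theta$-class, and so lies in $\V$.
\end{proof}

\begin{proposition}\label{P:rho}
Let $\V$ satisfy the strongly irregular identity $x\cdot y=x$, and suppose that $A[\ba]\in\V$ for every tuple $\ba$ of elements of $A$. Then
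\begin{equation}\label{E:rho}
\varrho=\{\,(a,b)\in A^2\mid a\cdot b=a \text{ and } b\cdot a=b\,\}
\end{equation}
is a congruence of $A$, the quotient $A/\varrho$ lies in $\Sl$, and every $\varrho$-class lies in $\V$.
\end{proposition}

\begin{proof}
Each $A[\ba]$ satisfies $x\cdot y=x$, so any two of its elements are $\varrho$-related. In other words,
\begin{equation}\label{E:key}
r(\ba)\rel s(\ba)\quad\text{whenever the terms $r$ and $s$ contain the same variables.}
\end{equation}

(a) The relation $\varrho$ is symmetric by definition, and reflexive by \eqref{E:key} with $r=s=x$. If $a\rel b\rel c$, then \eqref{E:key} gives
\[
a=a\cdot(b\cdot c)\ \rel\ c\cdot(b\cdot a)=c .
\]

(b) If $\omega\in\Omega$ is $n$-ary and $a_i\rel b_i$ for all $i$, then \eqref{E:key} gives
\begin{align*}
\omega(a_1,\dots,a_n)&=\omega(a_1\cdot b_1,\dots,a_n\cdot b_n)\\
&\rel\omega(b_1\cdot a_1,\dots,b_n\cdot a_n)=\omega(b_1,\dots,b_n).
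\end{align*}
Thus $\varrho$ is a congruence.

(c) Now \eqref{E:key} says that $A/\varrho$ satisfies every regular identity, so $A/\varrho\in\Sl$.

(d) Let $\ba=(a_1,\dots,a_n)$ have all its entries in one $\varrho$-class. Then $a_i\cdot a_j=a_i$ for all $i$ and $j$, whence
\[
a_i=a_i\cdot a_1\cdot\ldots\cdot a_n\in A[\ba]\qquad(i=1,\dots,n).
\]
Since $A[\ba]\in\V$, every identity of $\V$ in $n$ variables holds at $a_1,\dots,a_n$. Hence the class lies in $\V$.
\end{proof}

\begin{theorem}\label{T:main}
Let $\V$ be a strongly irregular variety of plural type, and let $\Sigma$ be any equational base of $\V$. Then $\V\circ\Sl$ is a variety, and $\Sigma^p$ is an equational base for it.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:local}, every member of $\V\circ\Sl$ satisfies $\Sigma^p$. By Lemma~\ref{L:local} and Proposition~\ref{P:rho}, every algebra satisfying $\Sigma^p$ belongs to $\V\circ\Sl$.
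\end{proof}

\section{A finite equational base}\label{S:finite}

The prolongation of even the single identity $x\cdot y=x$ is infinite, and involves arbitrarily many variables. The proof above needs only a few instances of \eqref{E:key}, and so it yields a much smaller base.

For terms $r$ and $s$, let $r\sim s$ stand for the pair of identities $r\cdot s=r$ and $s\cdot r=s$. An algebra satisfies $r\sim s$ precisely when the values of $r$ and $s$ are always related by \eqref{E:rho}.

\begin{theorem}\label{T:base}
Let $\V$ satisfy the strongly irregular identity $x\cdot y=x$ and have equational base $\Sigma$. Then $\V\circ\Sl$ is defined by the following identities, in which $\omega$ ranges over $\Omega$:
\begin{itemize}
\item[(F1)] $x\cdot x=x$;
\item[(F2)] $x\cdot(y\cdot z)\sim z\cdot(y\cdot x)$;
\item[(F3)] $\omega(x_1\cdot y_1,\dots,x_n\cdot y_n)\sim\omega(y_1\cdot x_1,\dots,y_n\cdot x_n)$;
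\item[(F4)] $x\cdot y\sim y\cdot x$, \ $x\cdot(y\cdot z)\sim(x\cdot y)\cdot z$, \ $\omega(x_1,\dots,x_n)\sim x_1\cdot\ldots\cdot x_n$;
\item[(F5)] $u(q_1,\dots,q_n)=v(q_1,\dots,q_n)$ for each $u(y_1,\dots,y_n)=v(y_1,\dots,y_n)$ in $\Sigma$, where $q_i=x_i\cdot x_1\cdot\ldots\cdot x_n$.
\end{itemize}
\end{theorem}

\begin{proof}
A member of $\V\circ\Sl$ satisfies (F1)--(F4) by Lemma~\ref{L:local} and \eqref{E:key}. It satisfies (F5) because these identities belong to $\Sigma^p$.

Conversely, let $A$ satisfy (F1)--(F5), and define $\varrho$ by \eqref{E:rho}. Steps (a) and (b) in the proof of Proposition~\ref{P:rho} use only the instances (F1)--(F3) of \eqref{E:key}, so $\varrho$ is a congruence. By (F1) and (F4), the operation $x\cdot y$ is idempotent, commutative and associative on $A/\varrho$, and each basic operation of $A/\varrho$ is the product of its arguments. By induction, every term is equal in $A/\varrho$ to the product of its distinct variables. Hence $A/\varrho\in\Sl$. Finally, if the entries of $\ba=(a_1,\dots,a_n)$ lie in one $\varrho$-class, then $q_i(\ba)=a_i$, and (F5) gives $u(\ba)=v(\ba)$. So each class lies in $\V$.
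\end{proof}

\begin{corollary}\label{C:fb}
Let $\V$ be a strongly irregular variety of a finite plural type. Then $\V\circ\Sl$ is finitely based if and only if $\V$ is.
\end{corollary}

\begin{proof}
If $\Omega$ and $\Sigma$ are finite, so is the list (F1)--(F5). For the converse, note that $\V\subseteq\V\circ\Sl$. A member $A$ of $\V\circ\Sl$ that satisfies $x\cdot y=x$ has $\varrho=A^2$, and so lies in $\V$ by Proposition~\ref{P:rho}. Adding $x\cdot y=x$ to a base of $\V\circ\Sl$ therefore gives a base of $\V$.
\end{proof}

\section{An example and concluding remarks}

\begin{example}[\textbf{Left-zero bands}]
Let $\LZ$ be the variety of groupoids defined by $xy=x$. Here (F5) is not needed, since the $\varrho$-classes satisfy $xy=x$ by definition, and the last pair in (F4) follows from (F1). After removing identities that differ only by a renaming of variables, Theorem~\ref{T:base} leaves six identities defining $\LZ\circ\Sl$:
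\begin{gather*}
xx=x,\qquad (xy)(yx)=xy,\qquad \bigl(x(yz)\bigr)\bigl(z(yx)\bigr)=x(yz),\\
\bigl(x(yz)\bigr)\bigl((xy)z\bigr)=x(yz),\qquad \bigl((xy)z\bigr)\bigl(x(yz)\bigr)=(xy)z,\\
\bigl((xy)(zw)\bigr)\bigl((yx)(wz)\bigr)=(xy)(zw).
\end{gather*}
\end{example}

Strong irregularity cannot be omitted from Theorem~\ref{T:main}, nor replaced by irregularity. The product $\Sl\circ\Sl$ is not a variety \cite[\S4.2]{BPR}, and neither is the product of the variety of constant semigroups with $\Sl$ \cite[\S5]{PR2}. The theorems of \cite{PR1,PR2} also cover second factors other than $\Sl$, and we have not reproved those generalizations.

\begin{thebibliography}{9}

\bibitem{BF15}
Bergman, C., Failing, D.:
Commutative idempotent groupoids and the constraint satisfaction problem.
Algebra Universalis \textbf{73}, 391--417 (2015)

\bibitem{BPR}
Bergman, C., Penza, T., Romanowska, A.B.:
Semilattice sums of algebras and Mal'tsev products of varieties.
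Algebra Universalis (2020), doi:10.1007/s00012-020-00656-8.
Numbering as in arXiv:2603.29747

\bibitem{M67}
Mal'tsev, A.I.:
Multiplication of classes of algebraic systems.
Sibirsk. Mat. Zh. \textbf{8}, 346--365 (1967) (Russian)

\bibitem{PR1}
Penza, T., Romanowska, A.B.:
Mal'tsev products of varieties, I.
arXiv:2404.08841

\bibitem{PR2}
Penza, T., Romanowska, A.B.:
Mal'tsev products of varieties, II.
arXiv:2404.08843

\bibitem{P67}
P\l onka, J.:
On a method of construction of abstract algebras.
Fund. Math. \textbf{61}, 183--189 (1967)

\end{thebibliography}

\end{document}
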